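# A short proof of the optimal bound for geodesic farthest-point Voronoi diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short deterministic algorithm that computes the geodesic farthest-point Voronoi diagram of $m$ sites in a simple $n$-gon in $O(n+m\log m)$ time. On the polygon boundary, it searches one totally monotone matrix and then solves subproblems of logarithmic size. In the interior, it traces bisectors $\log(n+m)$ steps at a time. Its only nontrivial subroutines are classical shortest-path structures and the SMAWK matrix search.

## 1. Introduction

Let $P$ be a simple $n$-gon and $S\subset P$ a set of $m$ sites. The geodesic farthest-point Voronoi diagram divides $P$ according to which site is farthest in the shortest-path metric. Computing it takes $\Omega(n+m\log m)$ time. The known upper bounds are as follows.

| Authors | Time |
|---|---|
| Aronov, Fortune and Wilfong [4] | $O((n+m)\log(n+m))$ |
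| Oh, Barba and Ahn [16] | $O(n\log\log n+m\log m)$ |
| Oh and Ahn [15] | $O(n+m\log m+m\log^2 n)$ |
| Barba [5] | $O(n+m\log m)$ expected |
| Wang [19] | $O(n+m\log m)$ |

Recently Brewer and Wang [6] computed an implicit diagram in $O(m\log m+m\log^2 n)$ time after linear preprocessing.

We give a new proof of Wang's time bound, which implies the main theorem of [16].

**Theorem.** *The geodesic farthest-point Voronoi diagram of $m$ points in a simple $n$-gon can be computed deterministically in $O(n+m\log m)$ time.*

**What is new.** The contribution is the algorithm and its proof. Both earlier optimal algorithms build on [16]. Wang's uses:

- the geodesic convex hull of the sites;
- the linear-time geodesic center algorithm [2] (see [14] for repairs to it);
- the boundary computation in Sections 3, 6 and 7 of [16], which rests on Hershberger and Suri's geodesic matrix search [12];
- a three-site primitive based on tentative prune-and-search [13];
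- the edge construction of [15].

We use none of these. Three devices replace them.

1. Comparing all sites with one fixed site makes the whole boundary a single totally monotone matrix (Section 4.1).
2. Marking every $\log(n+m)$-th level of six shortest-path trees cuts the boundary into blocks. On each block, every relevant distance function has logarithmic size (Sections 4.2 and 4.3).
3. Tracing bisectors in batches removes the priority-queue overhead from the inward sweep (Section 5).

The tree structure, the ordering property and the inward sweep are due to [4]. Separating by iterated farthest neighbors, and covering separated paths by shortest-path trees, are ideas of Suri [18]; see also [14]. The triangles of Section 5 are the apexed triangles of [2]. We prove everything we need about all of these.

The paper [16] also proves an intermediate bound of $O((n+m)\log\log n)$ for sites on the boundary. We neither use nor reprove that bound.

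## 2. Conventions and tools

We use the real RAM with the usual constant-time operations on lines and hyperbolas. Assume $m\ge2$ and put
$$k=\lceil\log_2(n+m)\rceil,\qquad W=n+mk .$$
Since $m\log(1+n/m)=O(n)$, we have $W=O(n+m\log m)$. So it suffices to achieve time $O(W)$.

As in [4, 19], we assume that **no vertex of $P$ is equidistant from two sites**. Section 6 removes this assumption.

Write $\pi(p,q)$ for the shortest path, or *geodesic*, and $d(p,q)=d_p(q)$ for its length. Its *bends* are the points where it changes direction; they are vertices of $P$. The *anchor* of $q$ is the last bend, or $p$ if there is none. Let $e_p(q)$ be the unit vector from the anchor toward $q$. The *extension* of $\pi(p,q)$ is the segment from $q$ in direction $e_p(q)$ to the first point of $\partial P$. It is $\{q\}$ if $q\in\partial P$.

A *profile* of $d_p$ on a boundary arc divides the arc into segments, called *pieces*. Each piece has an *apex* $a$, stored with $d_p(a)$, such that $\pi(p,x)$ ends with the segment $ax$ for every $x$ in the piece. Thus $d_p(x)=d_p(a)+|ax|$ on the whole triangle spanned by the piece and its apex.

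**Standard geometry** [3, 4, 10, 17].

- **(F1)** Geodesics are unique, and a geodesic followed by its extension is a geodesic. Along any geodesic, $d_p$ is convex and is not constant on any subpath. Away from $p$ and the vertices of $P$, it is $C^1$ with gradient $e_p$.
- **(F2)** Let $a,b,a',b'$ lie in this cyclic order on the boundary of a topological disk, with coincidences allowed. Then every path in the disk from $a$ to $a'$ meets every path from $b$ to $b'$.
- **(F3)** Let $w$ be a bend of $\pi(p,q)$. Prolong the edge entering $w$ until it next hits $\partial P$, at $w^*$. The chord $ww^*$ cuts off a closed *pocket* $Q$ with $q\in Q\setminus ww^*$, and $\pi(p,r)$ passes through $w$ for every $r\in Q$.

**Standard algorithms.**

- **(A1)** [7, 10] For a source $p$, one can compute in linear time a profile of $d_p$ on the polygon boundary, and the *shortest-path tree*, in which the parent of each vertex is its anchor. After linear preprocessing, ray shooting takes $O(\log n)$ time.
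- **(A2)** [9, 11] After linear preprocessing, $d(p,q)$ can be computed in $O(\log n)$ time. The query returns $\pi(p,q)$ as an ordered tree of height $O(\log n)$, so its last $j$ edges can be listed in $O(\log n+j)$ time.
- **(A3)** [1] A matrix is *totally monotone* if $M(x,i)<M(x,j)$ implies $M(y,i)<M(y,j)$ whenever $x<y$ and $i<j$. The column of the leftmost row maximum is then nondecreasing in the row. SMAWK finds all these maxima with time and entry evaluations linear in the number of rows plus columns.

We also use two consequences of the triangle inequality.

- **(O1)** *An inequality $d_s(x)>d_t(x)$, or $d_s(x)\ge d_t(x)$, persists along $\pi(x,t)$.* Indeed, $d_t$ falls at unit speed along this path, and $d_s$ cannot fall faster.
- **(O2)** *If $s$ is a farthest site from $x$, then $s$ is the unique nearest site at every point $p$ of the extension of $\pi(x,s)$.* Indeed, $d(t,p)\ge d(x,p)-d(x,t)\ge d(x,p)-d(x,s)=d(s,p)$. Equality puts $t$ on $\pi(x,p)$ at the position of $s$.

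## 3. The shape of the diagram

Let $F=\max_{s\in S}d_s$. By (F1), $F$ is convex along geodesics and has a unique minimizer $c$. The algorithm does not need to know $c$. Let $T$ be the set of points with at least two farthest sites. It is compact, and it is nonempty because no site is farthest everywhere.

**Lemma 1.** *$T$ is a finite plane tree containing $c$. Its leaves are exactly the points of $T\cap\partial P$, and $F$ strictly decreases along $T$ toward $c$. Each edge separates the regions of two distinct sites $s,t$. At each point of the edge except its lower end, $e_s\ne\pm e_t$ and the edge descends in direction $-(e_s+e_t)$. At a leaf other than $c$, this direction points strictly into $P$.*

Here the *nodes* of $T$ are its leaves, its branch points and $c$.

*Proof.* Let $p\in T$. It is not a vertex of $P$. The gradients $e_s(p)$ of its farthest sites are distinct. Otherwise the nearer of two anchors would lie on both geodesics and be equidistant from both sites, which is impossible for a vertex or for either of those sites.

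To first order, the farthest site in a given direction from $p$ is the one whose gradient is closest in angle to that direction. By the implicit function theorem, $T$ near $p$ therefore has one branch for each angular gap between consecutive gradients $e_s,e_t$. This branch separates $s$ from $t$ and starts along the bisector of the gap. If the gap has angle $\alpha$, then $F$ has initial derivative $\cos(\alpha/2)$ along the branch.

An interior point thus has at least two branches. If $p\in\partial P$, all the gradients point weakly outward. Then one gap, of angle at least $\pi$, has its bisector pointing strictly inward, and the other bisectors point strictly outward. So $p$ has exactly one branch in $P$.

If $p\ne c$, then $F$ has a negative derivative along $\pi(p,c)$, so the gradients lie in an open half-plane. One gap then exceeds $\pi$ and the others are smaller than $\pi$. Hence exactly one branch descends, in direction $-(e_s+e_t)$, and all others ascend.

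By compactness, $T$ is a finite graph. The minimum of $F$ on any component must be at $c$, so $T$ is connected. The highest point of a cycle would have two non-ascending branches, so there is no cycle. ∎

Consequently $T$ cuts $P$ into topological disks, called *faces*, one for each boundary arc between consecutive leaves. Each face has a single farthest site.

## 4. The diagram on the boundary

Choose a vertex $y_0$. For $i=0,1,2$, let $s_i$ be a farthest site from $y_i$, and let $y_{i+1}$ be the end of the extension of $\pi(y_i,s_i)$. This takes $O(W)$ time.

Write $o=s_0$. It is the unique farthest site at $y_0$ and, by (O2), the unique nearest site at $y_1$. Order $\partial P$ clockwise, with a copy of $y_0$ at each end.

### 4.1 One totally monotone matrix

The *tail* of $o$ is the segment $oy_1$. The tail of any other site $s$ is the extension of $\pi(o,s)$. The end of a tail is the *foot* of its site. Number the sites other than $o$ as $t_1,\dots,t_{m-1}$, in clockwise order of their feet starting from $y_1$, breaking ties arbitrarily. This takes $O(mk)$ time.

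**Lemma 2.** *Let $r_1=o,r_2,r_3$ be distinct sites, and let $x_1=y_0<x_2<x_3$ be boundary points. Suppose that $d(x_i,r_i)\ge d(x_i,r_j)$ for all $i\ne j$, strictly except possibly for $(i,j)=(3,2)$. Then the feet of $r_1,r_2,r_3$ are distinct and in clockwise order.*

*Proof.* Let $\tau_i$ and $z_i$ be the tail and foot of $r_i$. For $i\ne j$, we have three disjointness statements.

(a) *$\pi(x_i,r_j)$ misses $\pi(x_j,r_i)$.* By (O1), $d_{r_i}\ge d_{r_j}$ on the first path and $d_{r_i}\le d_{r_j}$ on the second. At least one of these inequalities is strict.

(b) *$\pi(x_i,r_j)$ misses $\tau_i$.* The points of $\tau_i\setminus\{r_i\}$ are farther from $x_i$ than $r_i$ is. For $i=1$ this holds by construction. For $i=2,3$ it follows from convexity and $d(x_i,o)<d(x_i,r_i)$. The points of $\pi(x_i,r_j)$ are no farther from $x_i$ than $r_i$ is, and only $r_j\ne r_i$ can be equally far.

(c) *$\tau_i$ misses $\tau_j$.* The site $o$ is nearest on $\tau_1$, but nowhere on $\tau_2$ or $\tau_3$. If $\tau_2$ and $\tau_3$ met at $p$, then $r_2$ and $r_3$ would both lie on $\pi(o,p)$. One would lie on the other's tail, contradicting (b).

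So the path $\pi(x_i,r_j)\cup\tau_j$ from $x_i$ to $z_j$ misses the corresponding path from $x_j$ to $z_i$. In particular $z_i\ne x_i$.

Parametrize $\partial P$ clockwise by $\mathbb R/\mathbb Z$. Choose representatives with $x_1<x_2<x_3<x_4:=x_1+1$ and $z_i\in(x_i,x_i+1)$, and put $z_4=z_1+1$. If $z_{i+1}\le z_i$, then $x_i,x_{i+1},z_{i+1},z_i$ are in cyclic order, and (F2) contradicts the disjointness. Hence $z_1<z_2<z_3<z_1+1$. ∎

Call a site $s\ne o$ *live* at $x\in\partial P$ if $d_s(x)>d_o(x)$, and *dead* otherwise. It is live at $y_1$ and dead at $y_0$.

The points where $s$ is live form an interval. To see this, suppose $s$ is live at $x$ and $y$ but dead at a point $p$ between them. By (O1), $d_s>d_o$ on $\pi(x,o)\cup\pi(o,y)$, and $d_s\le d_o$ on $\pi(y_0,s)\cup\pi(s,p)$. But these paths meet by (F2).

For $x\in\partial P$ and $1\le j<m$, define
$$
M(x,j)=\begin{cases}
d(x,t_j)&\text{if $t_j$ is live at $x$,}\\
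-j&\text{if $t_j$ is dead at $x$ and $x<y_1$,}\\
j-m&\text{if $t_j$ is dead at $x$ and $x>y_1$.}
\end{cases}
$$
An entry can be evaluated in $O(k)$ time. If the maximum of row $x$ is positive, its column gives a farthest site from $x$. Otherwise $o$ is farthest.

**Lemma 3.** *$M$ is totally monotone.*

*Proof.* Let $x<y$, $i<j$ and $M(x,i)<M(x,j)$. If $t_j$ is dead at $x$, then so is $t_i$, and $x>y_1$. Both sites remain dead at $y$, so $M(y,i)<M(y,j)$.

Now let $t_j$ be live at $x$, and suppose that $M(y,i)\ge M(y,j)$. If $t_i$ is dead at $y$, then so is $t_j$, and $y<y_1$. This is impossible, because $t_j$ is live on $[x,y_1]$. So $t_i$ is live at $y$. Lemma 2 now applies to the sites $o,t_j,t_i$ and the points $y_0,x,y$. It gives $j<i$, a contradiction. ∎

### 4.2 Five separating geodesics

Consider the connected set
$$\Gamma=\pi(s_0,s_1)\cup\pi(s_1,s_2)\cup s_0y_1\cup s_1y_2\cup s_2y_3 .$$
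Call a site *relevant* to a boundary arc $B$ if it is $o$, or if it is the unique farthest site at some interior point of $B$.

**Lemma 4.** *Suppose that none of $y_0,\dots,y_3$ is interior to $B$ and that $s$ is relevant to $B$. Then $\pi(s,p)$ meets $\Gamma$ for every $p\in B$.*

*Proof.* We may assume $s\notin\{s_0,s_1,s_2\}$. Let $s$ be the unique farthest site at an interior point $x$ of $B$. Let $\tau$ be the extension of $\pi(x,s)$, ending at $x'$. By (O2), $x'\ne x$.

First, $\tau\setminus\{s\}$ misses $\Gamma$. It misses each segment $s_iy_{i+1}$ by (O2). It misses each $\pi(s_i,s_{i+1})$ because $d_x\le F(x)$ there by convexity, whereas $d_x>F(x)$ on $\tau\setminus\{s\}$.

Next, we claim that each of the two closed boundary arcs between $x$ and $x'$ contains one of $y_1,y_2,y_3$. Suppose one does not. Order the boundary by $\prec$, starting at $x$ and running along that arc first, so that $x'\prec y_1,y_2,y_3$. By (O1) and (O2), for $i=0,1,2$,
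$$d_s>d_{s_i}\ \text{ on }\ \pi(x,s_i)\cup s_iy_{i+1},\qquad d_s\le d_{s_i}\ \text{ on }\ \pi(y_i,s)\cup\tau .$$
These two paths are therefore disjoint, and (F2) forces $y_i\prec y_{i+1}$. So $y_0,y_1,y_2,y_3$ are in cyclic order. Then $\pi(y_0,y_2)$ meets $\pi(y_1,y_3)$, and the triangle inequality gives
$$d(y_0,y_1)+d(y_2,y_3)\le d(y_0,y_2)+d(y_1,y_3).\tag{1}$$

Put $a_i=F(y_i)$ and $b_i=d(s_i,y_{i+1})$, so that $d(y_i,y_{i+1})=a_i+b_i$. Going through $s_1$, $s_2$ and $s_0$, respectively, gives
$$d(y_0,y_2)<a_0+b_1,\qquad d(y_1,y_3)\le a_1+b_2,\qquad a_1+b_1=d(y_2,y_1)\le a_2+b_0 .$$
The first inequality is strict because $s_1\ne o$. Hence the right side of (1) is less than $a_0+b_0+a_2+b_2$, which is its left side. This contradiction proves the claim.

By the claim, there are $y,y'\in\{y_1,y_2,y_3\}$ with $x,y,x',y'$ in cyclic order. Neither is interior to $B$, so $p,y,x',y'$ are also in cyclic order. By (F2), $\pi(p,s)\cup\tau$ meets a path in $\Gamma$ from $y$ to $y'$. The meeting point must lie on $\pi(p,s)$. ∎

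### 4.3 Blocks

Build the shortest-path trees of $s_0,s_1,s_2,y_1,y_2,y_3$. In each tree, group the edges into $k$ classes by depth modulo $k$, and *mark* a smallest class. This marks $O(n/k)$ edges in all. Any $k$ consecutive edges on a path to a root include a marked edge.

Cut $\partial P$ at the following points.

1. Cut at $y_0,\dots,y_3$ and at every $k$-th vertex.
2. Cut at every site on $\partial P$. For every other site, cut at the first boundary points hit by its two horizontal rays.
3. For every marked edge, cut at each endpoint that is a vertex of $P$. If the edge can be prolonged past that endpoint into the interior of $P$, also cut where the prolongation next hits $\partial P$.

There are $O(n/k+m)$ cut points, so they can be found and sorted in $O(W)$ time. The closed arcs between consecutive cut points are the *blocks*. Each has $O(k)$ vertices.

**Lemma 5.** *Let $s$ be relevant to a block $B$ with endpoints $u,v$. Then at most $2k+3$ bends of $\pi(s,u)$ lie off $\pi(s,v)$, and vice versa.*

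*Proof.* Call these bends *private*. By uniqueness of geodesics, they form a suffix of the bends of $\pi(s,u)$.

*The edge entering a private bend $w$ is unmarked.* In the notation of (F3), we have $u\in Q\setminus ww^*$ and $v\notin Q$. So $w$ or $w^*$ is interior to $B$. If the edge were marked, both would be cut points.

By Lemma 4, $\pi(s,u)$ meets one of the five geodesics $\pi(a,b)$ of $\Gamma$, at a point $q$. Let $w$ be the last bend of $\pi(s,q)$, if there is one. Its pocket contains $a$ or $b$. Otherwise $\pi(a,b)$ would enter and leave the pocket through its chord, and could be shortened.

Say the pocket contains $a$. Then $\pi(s,w)$ is an initial part of $\pi(s,a)$. So the bends of $\pi(s,q)$ other than $w$ are consecutive nodes on a path to the root in the tree of $a$. At most $k$ of them are private, since $k+1$ would span a marked edge.

Thus at most $k+1$ private bends precede $q$. The same argument applied to $\pi(u,q)$ shows that at most $k+1$ follow $q$. Counting $q$ itself gives the bound. ∎

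**Lemma 6.** *Given a block $B$ and a site $s$, in $O(k)$ time we can either compute a profile of $d_s$ on $B$ or certify that $s$ is not relevant to $B$.*

*Proof.* Let $u,v$ be the endpoints of $B$. Use (A2) to list the last $2k+4$ edges of each of $\pi(s,u)$ and $\pi(s,v)$, or all edges if there are fewer. Merge the lists by distance from $s$ to find their last common point $z$. If they have no common point, then $s$ is not relevant, by Lemma 5. Otherwise $\Lambda=\pi(u,z)\cup\pi(z,v)$ is a simple path with $O(k)$ edges.

We claim that $\pi(s,x)$ passes through $z$ for every $x\in B$. Assume $z\ne s$. If $s\in\partial P$, let $q=s$. Otherwise let $q$ be the end of a horizontal ray from $s$ whose direction differs from the initial direction of $\pi(s,z)$. Geodesics from $s$ to $\Lambda$ pass through $z$, so the segment $sq$ misses $\Lambda$. Since $q$ is a cut point, $u,x,v,q$ are in cyclic order. By (F2), $qs\cup\pi(s,x)$ meets $\Lambda$. Hence $\pi(s,x)$ meets $\Lambda$ and contains $z$.

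By uniqueness, $\pi(z,x)$ cannot leave $\Lambda$ and return to it. It therefore stays in the region $R\subseteq P$ enclosed by $\Lambda$ and $B$. This is a polygon with $O(k)$ vertices. It is simple except where $\Lambda$ touches $B$, and pushing $B$ infinitesimally outward removes these contacts. Apply (A1) in $R$ with source $z$, and add $d(s,z)$ to the distances. ∎

### 4.4 Assembling the boundary

**Proposition 7.** *In $O(W)$ time we can compute the leaves of $T$ and, for each arc between consecutive leaves, its farthest site $s$ and a profile of $d_s$ on it. No site has more than one such arc.*

*Proof.* Let $j(x)$ be the column of the leftmost maximum in row $x$ of $M$. Run SMAWK on the rows given by the cut points. This takes $O((n/k+m)k)=O(W)$ time.

On a block $B=[u,v]$, only the columns $j(u),\dots,j(v)$ matter. Over all blocks, this gives $O(n/k+m)$ pairs of a block and a column. Apply Lemma 6 to each pair, dropping those certified irrelevant. Apply it also to $o$ on each block.

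For retained columns $i<j$, the set $\{x\in B:M(x,i)<M(x,j)\}$ is a final segment of $B$, by Lemma 3. We find its start in $O(k)$ time by merging the profiles of $t_i$, $t_j$ and $o$.

We can therefore compute the upper envelope by the usual stack scan for lines sorted by slope. Take the columns in increasing order. Pop the top column as long as the new one overtakes it at or before the start of its interval. Then push the new column, unless it never overtakes the top. This costs amortized $O(k)$ time per column.

Finally, compare each surviving $t_j$ with $o$ on its interval, again in $O(k)$ time. No relevant site was dropped, so we obtain the correct farthest site, with its profile, outside a finite set of points. By Lemma 1, the leaves are the points where this site changes. The total time is $O(W)$.

The points where $j(x)=j$ and $t_j$ is live form an intersection of two intervals, so $t_j$ has at most one arc. The live intervals all contain $y_1$, so the complement of their union, which belongs to $o$, is one arc of $\partial P$. ∎

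## 5. The diagram in the interior

For a site $s$ with a face, let $I_s$ be its boundary arc. Let $\beta_s$ be the path in $T$ between the ends of $I_s$. Together they bound the face.

Each piece of the profile on $I_s$ spans a triangle with its apex. List the triangles of positive area in their order along $I_s$. The apex of such a triangle is $s$ or a vertex of $P$, because geodesics branch there. By Proposition 7, the lists have total length $O(W)$.

**Lemma 8.** *The triangles of $s$ have disjoint interiors. Except for finitely many points, $\beta_s$ lies in these interiors, and it visits them in list order, possibly skipping some.*

*Proof.* For $p\ne s$, let $\sigma(p)$ be the end of the extension of $\pi(s,p)$. If $p$ is interior to a triangle, then $\sigma(p)$ is interior to its piece. So the interiors are disjoint.

Let $p\in\beta_s$. Along $p\sigma(p)$, the function $d_s$ grows at unit speed. No $d_t$ grows faster, and if $t$ ties with $s$ at $p$, then $d_t$ initially grows more slowly, since $e_t(p)\ne e_s(p)$. So beyond $p$, this segment lies in the face of $s$ and misses $T$.

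The segments of distinct points $p,p'\in\beta_s$ are disjoint. If they met at $q$, then $p$ and $p'$ would both lie on $\pi(s,q)$, so one would lie on the other's segment. By (F2) applied to the face, $\sigma:\beta_s\to I_s$ is injective and order-preserving.

For all but finitely many $p\in\beta_s$, the point $\sigma(p)$ is therefore interior to a piece. Such a $p$ lies strictly between that piece's apex and $\sigma(p)$, so it is interior to the triangle. ∎

### 5.1 Tracing one edge

A *tracer* stores two sites $s,t$, a point $p$ with $d_s(p)=d_t(p)$, the two gradients at $p$, and one pointer into each site's triangle list. The common distance is its *height*. Each pointer moves in a fixed direction.

One *step* takes constant time and works as follows. Let $\xi=-(e_s(p)+e_t(p))$.

1. If $\xi=0$, halt.
2. Otherwise, test for both current triangles whether $p+\varepsilon\xi$ is interior to the triangle for all small $\varepsilon>0$. If one fails, advance its pointer. Halt if that list is exhausted.
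3. If both pass, then within the two triangles the equation $d_s=d_t$ describes a known line or hyperbola branch. Follow it in direction $\xi$ until it hits a triangle boundary or reaches its lowest height. Output this arc, and update $p$ and the gradients.

Height strictly decreases along the output arcs.

**Lemma 9.** *Start a tracer at the upper end of an edge of $T$, with the two sites of that edge. Suppose each pointer moves in the order in which the edge visits triangles, and starts at or before the first one visited. Then the tracer follows the edge to its lower end. Until then, it never outputs arcs in two consecutive steps.*

*Proof.* Let $p$ be a point of the edge other than its lower end. By Lemma 1, the edge leaves $p$ in direction $\xi\ne0$. By Lemma 8, just after $p$ it runs in the interior of one triangle $\Delta$ of $s$.

The direction $\xi$ is transversal to every side of $\Delta$ through $p$. A side through the apex is parallel to $e_s(p)$, and $\xi$ is not, since $e_t\ne\pm e_s$. The remaining side lies on $\partial P$. It contains $p$ only if $p$ is a leaf, where $\xi$ points strictly inward.

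So $\Delta$ passes the test. No other triangle of $s$ passes, since the interiors are disjoint. By Lemma 8 the pointer is not beyond $\Delta$, so it advances to $\Delta$ and stops. The same holds for $t$, and the next arc therefore follows the edge.

If that arc ends before the edge does, it ends by crossing a triangle side transversally. The next step then advances a pointer. ∎

A tracer may run past the lower end of its edge. Call its steps up to and including the one that reaches the lower end *useful*.

### 5.2 The sweep

Start one tracer at each leaf of $T$. Its sites are those of the two arcs that meet there. Its pointers start at the corresponding ends of their lists and move toward the other ends. Obtain its gradients from (A2). Keep the tracers in a cyclic list, in boundary order.

Whenever a tracer is created, run it for $k$ steps, or until it halts. The curve produced, including its starting point, is its *buffer*. Maintain a priority queue with two kinds of events.

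- Each tracer that has not halted has a **refill** event. Its key is the lowest height in the buffer.
- Each pair of neighboring tracers whose buffers meet has a **collision** event. Its key is the height of their highest common point.

Neighbors share a site, so a common point has the same height in both buffers. Merging the two buffers by height therefore finds the collision in $O(k)$ time.

Repeatedly process an event of largest key, preferring collisions in a tie.

- **Refill.** Commit the buffer to the output. Run the tracer for $k$ more steps to form its new buffer.
- **Collision at $q$.** Extend the colliding pair to a maximal run of consecutive tracers whose buffers contain $q$. Commit their buffers down to $q$ and discard the rest. If the run contains all tracers, stop. Otherwise replace it by one new tracer at $q$. This tracer takes the two outer sites of the run, with their pointers and gradients as they were on arrival at $q$.

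After each event, update the events of the affected tracers and their neighbors.

**Correctness.** We maintain the following invariant.

> The unfinished edges form a subtree $T'$ containing $c$. At each node, either all or none of the edges arriving from above are finished. The tracers correspond, in cyclic order, to the leaves of $T'$. Each was started on the edge below its leaf as Lemma 9 requires.

Call these edges *active*. There is one exception: if $c\in\partial P$, the tracer at $c$ has no edge below it. The inward gap at $c$ in Lemma 1 is exactly $\pi$, so this tracer halts at once with buffer $\{c\}$. We count it as arriving at $c$. The invariant holds initially.

Let $\rho$ be the greatest height of a lower end of an active edge. It never increases. By Lemma 9, every buffered point of height at least $\rho$ lies on its tracer's own edge, or is the exceptional point $c$. Active edges meet only at their lower ends. So no collision has key above $\rho$, and every collision with key $\rho$ is at such a lower end.

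Let $q$ be any lower end of height $\rho$. Every edge arriving at $q$ from above is active, since otherwise some active edge above it would have a higher lower end. At least two tracers arrive at $q$, and they are consecutive by planarity. They comprise all the tracers exactly when $q=c$.

Suppose no refill has key above $\rho$. Then each of these tracers has reached $q$. Its current buffer still contains $q$, because by induction every earlier refill had key above $\rho$. So a collision with key $\rho$ is in the queue.

The next event is therefore either a refill with key above $\rho$, or a collision at a node $q$ of height $\rho$. Such a refill commits only useful steps. Such a collision finishes exactly the edges arriving at $q$.

If $q\ne c$, the edge below $q$ separates the two outer sites $s,t$ of the run. It continues the paths $\beta_s$ and $\beta_t$, so by Lemma 8 the inherited pointers satisfy Lemma 9. This restores the invariant. If $q=c$, all of $T$ has been output, with each arc labelled by its two sites.

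**Running time.** There are at most $m$ leaves, so at most $2m$ tracers are created.

Each triangle list has two pointers, one from each end. They are handed from tracer to tracer, and over useful steps they only advance. So there are $O(W)$ useful pointer advances and, by Lemma 9, $O(W)$ useful steps in all. Each refill commits $k$ useful steps, so there are $O(W/k)$ refills.

Creating, refilling or deleting a tracer costs $O(k+\log m)=O(k)$ time, including collision tests and queue updates. The sweep therefore takes
$$O\big((m+W/k)\,k\big)=O(W)$$
time. Together with Proposition 7, this proves the Theorem. ∎

## 6. Degenerate inputs

The proof allows collinear vertices, sites on $\partial P$, and Voronoi vertices of any degree. Its one assumption is that no vertex is equidistant from two sites. Without it, ties can occupy two-dimensional regions and must be broken in some way.

Standard symbolic perturbation [8] enforces the assumption. For each site, choose a triangle containing it in a triangulation of $P$. Move the site along two independent directions into that triangle, by two infinitesimals of its own. Its distance to any vertex then depends nontrivially on these infinitesimals, so no two sites tie at a vertex.

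Each test made by the algorithm is an algebraic predicate of constant size that involves $O(1)$ perturbed sites, so it still takes constant time. At the end, set the infinitesimals to zero. By continuity, this gives a subdivision with at most one cell per site, in which every point is assigned a farthest site. Every point with a unique farthest site is assigned that site.

## References

1. A. Aggarwal, M. Klawe, S. Moran, P. Shor, R. Wilber. Geometric applications of a matrix-searching algorithm. *Algorithmica* 2, 1987.
2. H.-K. Ahn, L. Barba, P. Bose, J.-L. De Carufel, M. Korman, E. Oh. A linear-time algorithm for the geodesic center of a simple polygon. *Discrete Comput. Geom.* 56, 2016.
3. B. Aronov. On the geodesic Voronoi diagram of point sites in a simple polygon. *Algorithmica* 4, 1989.
4. B. Aronov, S. Fortune, G. Wilfong. The furthest-site geodesic Voronoi diagram. *Discrete Comput. Geom.* 9, 1993.
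5. L. Barba. Optimal algorithm for geodesic farthest-point Voronoi diagrams. *SoCG* 2019. arXiv:1809.01481.
6. B. W. Brewer, H. Wang. Implicit additively weighted geodesic Voronoi diagrams and applications. arXiv:2610.42075, 2026.
7. B. Chazelle. Triangulating a simple polygon in linear time. *Discrete Comput. Geom.* 6, 1991.
8. H. Edelsbrunner, E. Mücke. Simulation of simplicity. *ACM Trans. Graph.* 9, 1990.
9. L. Guibas, J. Hershberger. Optimal shortest path queries in a simple polygon. *J. Comput. Syst. Sci.* 39, 1989.
10. L. Guibas, J. Hershberger, D. Leven, M. Sharir, R. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. *Algorithmica* 2, 1987.
11. J. Hershberger. A new data structure for shortest path queries in a simple polygon. *Inform. Process. Lett.* 38, 1991.
12. J. Hershberger, S. Suri. Matrix searching with the shortest-path metric. *SIAM J. Comput.* 26, 1997.
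13. D. Kirkpatrick, J. Snoeyink. Tentative prune-and-search for computing fixed-points with applications to geometric computation. *Fund. Inform.* 22, 1995.
14. A. Lubiw, A. M. Naredla. The geodesic edge center of a simple polygon. *SoCG* 2023. arXiv:2303.09702.
15. E. Oh, H.-K. Ahn. Voronoi diagrams for a moderate-sized point-set in a simple polygon. *Discrete Comput. Geom.* 63, 2020.
16. E. Oh, L. Barba, H.-K. Ahn. The geodesic farthest-point Voronoi diagram in a simple polygon. *Algorithmica* 82, 2020. arXiv:1802.06223.
17. R. Pollack, M. Sharir, G. Rote. Computing the geodesic center of a simple polygon. *Discrete Comput. Geom.* 4, 1989.
18. S. Suri. Computing geodesic furthest neighbors in simple polygons. *J. Comput. Syst. Sci.* 39, 1989.
19. H. Wang. An optimal deterministic algorithm for geodesic farthest-point Voronoi diagrams in simple polygons. *SoCG* 2021. arXiv:2103.00076.
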